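\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[The structure of semigroups with a bounded $H^\infty$-calculus]{An elementary proof of the structure theorem for semigroups with a bounded $H^{\infty}$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

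\begin{abstract}
We give a short proof of Fackler's theorem that a semigroup on a subspace-quotient of a UMD-Banach lattice, whose negative generator has a bounded $H^\infty$-calculus of angle less than $\frac{\pi}{2}$, is similar to a subspace-quotient of a positive contractive analytic semigroup. The larger semigroup is explicit: it averages rotations of the infinite torus against the Cauchy distribution. The proof rests on Cauchy's integral formula and the orthogonality of the coordinates of the torus.
\end{abstract}

\maketitle

\section{Introduction}

Which semigroups have a generator with a bounded holomorphic functional calculus? On reflexive $L_p$-spaces this question has a structural answer, and the purpose of this note is to prove it by elementary means.

We first fix the terminology. Let $\Sigma_\mu \coloneqq \{\lambda \in \IC\setminus\{0\} : \abs{\arg\lambda}<\mu\}$. A closed, densely defined operator $A$ on a complex Banach space $E$ is \emph{pseudo-sectorial} if, for some $\mu\in(0,\pi)$, the operators $\lambda(\lambda-A)^{-1}$ exist and are uniformly bounded for $\lambda\notin\overline{\Sigma_\mu}$. The infimum of such $\mu$ is $\omega(A)$. If $A$ also has dense range, it is \emph{sectorial}. The condition $\omega(A)<\frac\pi2$ means that $-A$ generates a bounded analytic $C_0$-semigroup $(T(z))$.

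Write $H^\infty(\Sigma_\mu)$ for the bounded holomorphic functions on $\Sigma_\mu$ with the supremum norm, and $H_0^\infty(\Sigma_\mu)$ for those which are $O(\min\{\abs\lambda,\abs\lambda^{-1}\}^\varepsilon)$ for some $\varepsilon>0$. For $f\in H_0^\infty(\Sigma_\mu)$ one puts
\begin{equation}\label{eq:dunford}
	f(A) \coloneqq \frac{1}{2\pi i}\int_{\partial\Sigma_{\mu'}} f(\lambda)(\lambda-A)^{-1}\,d\lambda \qquad (\omega(A)<\mu'<\mu).
\end{equation}
If $\norm{f(A)}\le C\norm{f}_\infty$ for all these $f$, then $A$ has a \emph{bounded $H^\infty(\Sigma_\mu)$-calculus}. The infimum of such $\mu$ is $\omega_{H^\infty}(A)$.

On a Hilbert space, Le Merdy~\cite{Mer98} proved that a bounded analytic semigroup satisfies $\omega_{H^\infty}(A)<\frac\pi2$ precisely when it is similar to one which is contractive on the real line. On $L_p$, Weis~\cite{Wei01} showed that positivity and contractivity on the real line are sufficient. Fackler~\cite{Fac14} proved the converse up to similarity and passage to invariant subspace-quotients, and he did so for semigroups on subspace-quotients of arbitrary UMD-Banach lattices. His argument combines the dilation theorem of Fr\"ohlich and Weis~\cite{FroWei06} with transference, fractional powers and Pisier's factorization of $p$-completely bounded maps through ultraproducts.

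The simplest earlier proof known to us is due to Arhancet, Fackler and Le Merdy~\cite{AFL17}, who also obtained the stronger conclusion $T(t)=QR(t)J$ on $L_p$. They first dilate to a group of isometries on a Bochner space, by means of square function estimates which require cotype assumptions. They then use fractional powers to make the dilation analytic.

We prove Fackler's theorem in full (Theorem~\ref{thm:structure} and Corollary~\ref{cor:lp}) without any of these tools. The idea is to write down a probability space $\Omega$, a positive analytic semigroup $(R(z))$ on $L_p(\Omega)$, and two \emph{uniformly bounded} families $(G_\omega)$ and $(H_\omega)$ in $H^\infty(\Sigma_\mu)$ such that
\[
	\int_\Omega H_\omega(\lambda)\,\bigl(R(z)G_{\bullet}(\lambda)\bigr)(\omega)\,d\IP(\omega) = e^{-z\lambda}.
\]
This scalar identity is Cauchy's formula in disguise. Substituting $A$ for $\lambda$ turns it into $QR(z)J=T(z)$. The maps $J$ and $Q$ are bounded because the operators $G_\omega(A)$ and $H_\omega(A)$ are uniformly bounded, which is immediate from the hypothesis. No estimate for random sums is needed. The geometry of the space enters only through reflexivity, which is used to split off the kernel of $A$.

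Several ingredients have a history. Splitting the Cauchy integral into dyadic blocks, and its kernel into two equal factors, is a device of Kalton and Weis~\cite[Section~4]{KalWei01}. Dilations to a multiplication operator on the boundary of a sector, acting on a square function space, appear in~\cite{FroWei06} and~\cite{KLW23}. A measure preserving map acting on a random series is used in~\cite[Section~4]{AFL17}. The passage from a dilation to a subspace-quotient goes back to Sarason~\cite{Sar65}; see also~\cite[Proposition~4.2]{Pis01}. What we add is the realization of the dyadic Cauchy integral by rotations of a torus, with bounds that hold pointwise in $\omega$, and the use of the Cauchy distribution with drift in place of fractional powers.

\section{\texorpdfstring{$H^\infty$}{H-infinity}-Calculus}

We need two textbook facts, for which see~\cite[Chapters~2, 3 and~5]{Haa06} or~\cite{KunWei04}. Let $A$ be pseudo-sectorial on $E$ with a bounded $H^\infty(\Sigma_\mu)$-calculus, where $\mu<\frac\pi2$, and let $(T(z))$ be generated by $-A$.
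\begin{enumerate}[label=(F\arabic*)]
	\item\label{F1} If $A$ is sectorial, then~\eqref{eq:dunford} extends to a bounded algebra homomorphism $H^\infty(\Sigma_\mu)\to\mathcal B(E)$, which maps $\lambda\mapsto e^{-z\lambda}$ to $T(z)$ for $z\in\Sigma_{\pi/2-\mu}$. For $\rho(\lambda)\coloneqq\lambda(1+\lambda)^{-2}$ the operator $\rho(A)$ has dense range.
	\item\label{F2} If $E$ is reflexive, then $E=\ker A\oplus\overline{\ran A}$. Both summands are invariant under $(T(z))$, and $T(z)$ is the identity on the first. The part of $A$ in the second is sectorial and has a bounded $H^\infty(\Sigma_\mu)$-calculus.
\end{enumerate}
The following routine lemma says that the calculus commutes with integrals.

\begin{lemma}\label{lem:fubini}
Let $A$ be as in~\ref{F1} and let $K$ be a separable metric space. Suppose that $(y,\lambda)\mapsto f_y(\lambda)$ is bounded and continuous on $K\times\Sigma_\mu$ and holomorphic in $\lambda$. Then $y\mapsto f_y(A)$ is bounded and strongly continuous. If $m$ is a complex Borel measure on $K$ and $f(\lambda)\coloneqq\int_K f_y(\lambda)\,dm(y)$, then
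\[
	f(A)x=\int_K f_y(A)x\,dm(y)\qquad\text{for all }x\in E.
\]
\end{lemma}

\begin{proof}
Clearly $f\in H^\infty(\Sigma_\mu)$, and the operators $f_y(A)$ are uniformly bounded by~\ref{F1}. By density we may therefore assume $x=\rho(A)x'$. Then $f_y(A)x=(f_y\rho)(A)x'$ is given by~\eqref{eq:dunford}, with an integrable majorant independent of $y$. Both claims follow from dominated convergence and Fubini's theorem.
\end{proof}

We will twice use the elementary inequality
\begin{equation}\label{eq:angle}
	\abs{a-b}\ge\sin(\delta/2)\,(\abs a+\abs b),
\end{equation}
valid when $a,b\in\IC$ enclose an angle of at least $\delta\in(0,\pi]$.

\section{The Positive Semigroup}\label{sec:model}

In this section and the next we fix angles $0<\mu<\nu<\psi<\frac\pi2$ and an exponent $p\in[1,\infty)$, and we abbreviate $\Sigma\coloneqq\Sigma_{\pi/2-\psi}$. The map
\[
	\zeta(\xi)\coloneqq\abs\xi\cos\nu-i\xi\sin\nu\qquad(\xi\in\IR)
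\]
parametrizes $\partial\Sigma_\nu$ with the positive orientation, and $\abs{\zeta(\xi)}=\abs\xi$. For $z\in\Sigma$ and $s\in\IR$ let
\[
	k_z(s)\coloneqq\frac1\pi\,\frac{z\cos\nu}{(s-z\sin\nu)^2+z^2\cos^2\nu}.
\]
For $t>0$ the function $k_t$ is the density of the Cauchy distribution with centre $t\sin\nu$ and width $t\cos\nu$.

\begin{lemma}\label{lem:kernel}
There is a constant $C$ such that for all $z\in\Sigma$ and $s,\xi\in\IR$
\begin{equation}\label{eq:kernel}
	\abs{k_z(s)}\le\frac{C\abs z}{(\abs z+\abs s)^2}
	\qquad\text{and}\qquad
	\int_\IR k_z(s)e^{is\xi}\,ds=e^{-z\zeta(\xi)}.
\end{equation}
\end{lemma}

\begin{proof}
The denominator in $k_z(s)$ equals $(s-ize^{-i\nu})(s+ize^{i\nu})$. Both $ize^{-i\nu}$ and $-ize^{i\nu}$ enclose an angle of at least $\psi-\nu$ with each real half-axis, so~\eqref{eq:angle} gives the estimate. For $z>0$ the identity is the formula for the characteristic function of the Cauchy distribution. By the estimate its left-hand side is holomorphic in $z$, so it holds on all of $\Sigma$.
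\end{proof}

Let $I\coloneqq[-2,-1]\cup[1,2]$ and let $\IT$ be the unit circle. We equip the compact metrizable space
\[
	\Omega\coloneqq I\times\IT^\IZ
\]
with the probability measure $d\IP\coloneqq\frac12\,dr\,dw$, where $dw$ is the normalized Haar measure. The rotations
\[
	\tau_s(r,w)\coloneqq\bigl(r,(e^{i2^nrs}w_n)_{n\in\IZ}\bigr)\qquad(s\in\IR)
\]
form a continuous flow which preserves $\IP$. Hence, for every Banach space $X$, the operators $U(s)F\coloneqq F\circ\tau_s$ form a group of isometries on $L_p(\Omega;X)$. It is strongly continuous on $C(\Omega;X)$ by uniform continuity, and so on $L_p(\Omega;X)$ by density. We define $R_X(0)\coloneqq\Id$ and
\begin{equation}\label{eq:R}
	R_X(z)F\coloneqq\int_\IR k_z(s)\,U(s)F\,ds\qquad(z\in\Sigma,\ F\in L_p(\Omega;X)).
\end{equation}
For continuous $F$ the integral converges in $C(\Omega;X)$ and can be evaluated pointwise. Note also that every bounded operator $X\to Y$, applied pointwise, intertwines $R_X$ and $R_Y$.

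\begin{proposition}\label{prop:model}
The family $(R_X(z))_{z\in\Sigma}$ is a bounded analytic $C_0$-semigroup on $L_p(\Omega;X)$. For $t\ge0$ the operator $R_X(t)$ is contractive, and it is positive if $X$ is a Banach lattice.
\end{proposition}

\begin{proof}
The estimate in~\eqref{eq:kernel} shows that $R_X$ is holomorphic with $\norm{R_X(z)}\le2C$. The identity in~\eqref{eq:kernel} gives $k_z*k_{z'}=k_{z+z'}$, and hence the semigroup law. It also gives $\int_\IR k_z=1$, so that by dominated convergence
\[
	\norm{R_X(z)F-F}\le C\int_\IR\frac{\norm{U(\abs zs)F-F}}{(1+\abs s)^2}\,ds\longrightarrow0\qquad(\Sigma\ni z\to0).
\]
The last assertion holds because $k_t$ is a probability density and the $U(s)$ are isometries, positive in the lattice case.
\end{proof}

\section{The Dilation}\label{sec:dilation}

The heart of the proof is a statement about scalar functions.

\begin{lemma}\label{lem:scalar}
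There are bounded continuous functions $(\omega,\lambda)\mapsto G_\omega(\lambda)$ and $(\omega,\lambda)\mapsto H_\omega(\lambda)$ on $\Omega\times\Sigma_\mu$, holomorphic in $\lambda$, such that
\begin{equation}\label{eq:scalar}
	\int_\Omega\int_\IR k_z(s)\,H_\omega(\lambda)\,G_{\tau_s\omega}(\lambda)\,ds\,d\IP(\omega)=e^{-z\lambda}
	\qquad(z\in\Sigma,\ \lambda\in\Sigma_\mu).
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\IR\setminus\{0\}$ and $\lambda\in\Sigma_\mu$ the number $u=\lambda/\zeta(\xi)$ satisfies $\nu-\mu<\abs{\arg u}<\pi$. In particular $u\notin\IR$, so with principal branches
\[
	g_\xi(\lambda)\coloneqq\frac{u^{1/4}}{(1-u)^{1/2}}
\]
is jointly continuous and holomorphic in $\lambda$. By~\eqref{eq:angle},
\[
	\abs{g_\xi(\lambda)}\le C'\min\{\abs{\lambda/\xi},\abs{\xi/\lambda}\}^{1/4}.
\]
Comparison with two geometric series shows that $\sum_{n\in\IZ}\abs{g_{2^nr}(\lambda)}$ is bounded on $I\times\Sigma_\mu$ and converges uniformly on compact subsets. For $\omega=(r,w)$ we may thus put
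\[
	G_\omega\coloneqq\sum_{n\in\IZ}w_n\,g_{2^nr},
	\qquad
	H_\omega\coloneqq\frac{1}{\pi ir}\sum_{n\in\IZ}\overline{w_n}\,g_{2^nr},
\]
and these functions have the required regularity. The same bound justifies all interchanges of sums and integrals below. By~\eqref{eq:kernel},
\[
	\int_\IR k_z(s)\,G_{\tau_s\omega}(\lambda)\,ds=\sum_{n\in\IZ}w_n\,e^{-z\zeta(2^nr)}g_{2^nr}(\lambda).
\]
We multiply by $H_\omega(\lambda)$ and integrate over $\Omega$. The $w_n$ are orthonormal, and the sets $2^nI$ tile $\IR\setminus\{0\}$ up to endpoints. Hence the left-hand side of~\eqref{eq:scalar} equals
\begin{align*}
	\frac1{2\pi i}\sum_{n\in\IZ}\int_Ie^{-z\zeta(2^nr)}g_{2^nr}(\lambda)^2\,\frac{dr}{r}
	&=\frac1{2\pi i}\int_\IR e^{-z\zeta(\xi)}g_\xi(\lambda)^2\,\frac{d\xi}{\xi}\\
	&=\frac1{2\pi i}\int_{\partial\Sigma_\nu}e^{-z\zeta}\,\frac{(\lambda/\zeta)^{1/2}}{\zeta-\lambda}\,d\zeta,
\end{align*}
where we used $d\zeta/\zeta=d\xi/\xi$. On $\overline{\Sigma_\nu}$ the last integrand is $O(\abs\zeta^{-1/2})$ at $0$ and $O(\abs\zeta^{-3/2})$ at infinity. By Cauchy's formula the expression equals $e^{-z\lambda}$.
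\end{proof}

It remains to replace $\lambda$ by $A$.

\begin{theorem}\label{thm:dilation}
Let $A$ be a pseudo-sectorial operator on a Banach space $E$ with a bounded $H^\infty(\Sigma_\mu)$-calculus, and let $(T(z))$ be generated by $-A$. Assume that $E$ is reflexive or that $A$ has dense range. Then there are bounded operators $J\colon E\to L_p(\Omega;E)$ and $Q\colon L_p(\Omega;E)\to E$ with
\[
	T(z)=QR_E(z)J\qquad\text{for all }z\in\Sigma\cup\{0\}.
\]
\end{theorem}

\begin{proof}
Suppose first that $A$ has dense range. By Lemma~\ref{lem:fubini} the families $(G_\omega(A))$ and $(H_\omega(A))$ are bounded and strongly continuous. Therefore
\[
	(Jx)(\omega)\coloneqq G_\omega(A)x,
	\qquad
	QF\coloneqq\int_\Omega H_\omega(A)F(\omega)\,d\IP(\omega)
\]
define bounded operators $J\colon E\to C(\Omega;E)$ and $Q\colon L_1(\Omega;E)\to E$. As $\IP$ is a probability measure, they are also bounded into and from $L_p(\Omega;E)$, respectively. For $z\in\Sigma$ and $x\in E$ we obtain
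\[
	QR_E(z)Jx=\int_\Omega\int_\IR k_z(s)\,(H_\omega G_{\tau_s\omega})(A)x\,ds\,d\IP(\omega)=T(z)x.
\]
The second equality follows from~\eqref{eq:scalar}, \ref{F1} and Lemma~\ref{lem:fubini}, applied on $K=\Omega\times\IR$ to the measure $k_z(s)\,ds\,d\IP(\omega)$. Letting $z\to0$ gives $QJ=\Id$.

If $E$ is reflexive, decompose it as in~\ref{F2}. This induces a decomposition of $L_p(\Omega;E)$ which is respected by $R_E$, so we can treat the summands separately. On $\overline{\ran A}$ the first part applies. On $\ker A$ let $Jx$ be the constant function $x$ and let $QF\coloneqq\int_\Omega F\,d\IP$. This works because $R_E(z)$ fixes constant functions.
\end{proof}

\section{The Structure Theorem}

A \emph{subspace-quotient} of a Banach space $X$ is a space $Y/Z$ with closed subspaces $Z\subset Y\subset X$. Recall that UMD-spaces are reflexive, and that $L_p(\Omega;X)$ is UMD whenever $X$ is UMD and $p\in(1,\infty)$~\cite[Chapter~4]{HNVW16}. The next result therefore contains~\cite[Theorem~8.1]{Fac14}.

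\begin{theorem}\label{thm:structure}
Let $E$ be a subspace-quotient of a reflexive Banach space $X$ and let $p\in(1,\infty)$. Let $-A$ generate a bounded analytic $C_0$-semigroup $(T(z))$ on $E$, and let $\omega_{H^\infty}(A)<\psi<\frac\pi2$. Then there are
\begin{itemize}
	\item a bounded analytic $C_0$-semigroup $(R(z))_{z\in\Sigma_{\pi/2-\psi}}$ on $X_1\coloneqq L_p(\Omega;X)$ which is contractive on the real line,
	\item closed $(R(z))$-invariant subspaces $N\subset M\subset X_1$, and
	\item an isomorphism $S\colon E\to M/N$
\end{itemize}
such that the semigroup $(\hat R(z))$ induced on $M/N$ satisfies
\[
	T(z)=S^{-1}\hat R(z)S\qquad\text{for all }z\in\Sigma_{\pi/2-\psi}.
\]
If $X$ is a Banach lattice, then so is $X_1$, and $R(t)$ is positive for $t\ge0$. If $X$ is UMD or separable, then $X_1$ has the same property.
\end{theorem}

\begin{proof}
Choose $\omega_{H^\infty}(A)<\mu<\nu<\psi$ and let $R\coloneqq R_X$. The assertions about $R$ are Proposition~\ref{prop:model}, and those about $X_1$ are standard, since $\Omega$ is compact and metrizable. The space $E=Y/Z$ is reflexive, so Theorem~\ref{thm:dilation} provides operators $J$ and $Q$.

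The closed subspace $L_p(\Omega;Y)$ of $X_1$ is invariant under $R$. The pointwise quotient map $q\colon L_p(\Omega;Y)\to L_p(\Omega;E)$ satisfies $qR(z)=R_E(z)q$. It is onto: every element of $L_p(\Omega;E)$ is the sum of an absolutely convergent series of simple functions, and each term lifts to a simple function of at most twice its norm. Put $V\coloneqq Qq$ and
\begin{align*}
	M&\coloneqq\{F\in L_p(\Omega;Y): VR(z)F=T(z)VF\text{ for all }z\in\Sigma\},\\
	N&\coloneqq M\cap\ker V.
\end{align*}
Both spaces are closed. For $F\in M$ and $z,z'\in\Sigma$ we have
\[
	VR(z)R(z')F=T(z+z')VF=T(z)VR(z')F,
\]
so $M$ is invariant. Since $VR(z)=T(z)V$ on $M$, the space $N$ is invariant too.

Given $x\in E$, choose $F$ with $qF=Jx$. Then $VF=QJx=x$ and $VR(z)F=QR_E(z)Jx=T(z)x$, so $F\in M$. Thus $V$ maps $M$ onto $E$. It induces an isomorphism $M/N\to E$ which intertwines $\hat R(z)$ and $T(z)$, and we let $S$ be its inverse.
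\end{proof}

\begin{remark}
If $E=X$ is a Hilbert space and $p=2$, then $M/N$ is a Hilbert space. Moreover, $(U(s))$ is unitary, so the spectral theorem and~\eqref{eq:kernel} give $\norm{R(z)}\le\sup_\xi\abs{e^{-z\zeta(\xi)}}=1$ on the whole sector $\Sigma$. This yields the similarity theorem of~\cite{Mer98}.
\end{remark}

\begin{remark}
The proofs in Section~\ref{sec:dilation} remain valid for $\nu=\frac\pi2$ and real $z=t\ge0$ if $k_t(s)\,ds$ is replaced by the point mass at $t$, because then $e^{it\xi}=e^{-t\zeta(\xi)}$. Under the hypotheses of Theorem~\ref{thm:dilation} one therefore also has a dilation $T(t)=QU(t)J$ to a group of isometries of $L_p(\Omega;E)$. This is the dilation of~\cite{FroWei06} in the isometric form of~\cite{AFL17}, now without cotype assumptions.
\end{remark}

We finish with the characterization on $L_p$-spaces, which comprises~\cite[Corollaries~8.5 and~8.7]{Fac14}. As in that paper, the implication (ii)$\Rightarrow$(i) is a consequence of the theorem of Weis~\cite[Remark~4.9c)]{Wei01} (see also~\cite[Corollary~5.2]{KalWei01}): if $p\in(1,\infty)$ and $-B$ generates a bounded analytic $C_0$-semigroup on an $L_p$-space which is positive and contractive on the real line, then $\omega_{H^\infty}(B)<\frac\pi2$.

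\begin{corollary}\label{cor:lp}
Let $p\in(1,\infty)$, and let $-A$ generate a bounded analytic $C_0$-semigroup $(T(z))$ on a subspace-quotient $E$ of $L_p(\Omega_0)$. The following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
	\item $\omega_{H^\infty}(A)<\frac\pi2$.
	\item On some $L_p(\tilde\Omega)$ there is a bounded analytic $C_0$-semigroup $(R(z))$, positive and contractive on the real line, with closed invariant subspaces $N\subset M$ and an isomorphism $S\colon E\to M/N$, such that $T(z)=S^{-1}\hat R(z)S$ on some sector.
\end{enumerate}
In this case the sector can be taken to be $\Sigma_{\pi/2-\psi}$ for any $\psi\in(\omega_{H^\infty}(A),\frac\pi2)$, and $L_p(\tilde\Omega)$ can be taken separable if $L_p(\Omega_0)$ is separable.
\end{corollary}

\begin{proof}
Assume (i) and apply Theorem~\ref{thm:structure} to $X=L_p(\Omega_0)$. If $\Omega_0$ is $\sigma$-finite, then $X_1=L_p(\Omega\times\Omega_0)$. In general, the norm of the lattice $X_1$ is $p$-additive on disjoint elements, so $X_1$ is order isometric to an $L_p$-space~\cite[Theorem~1.b.2]{LinTza79}. This proves (ii) and the additional assertions.

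Assume (ii) and let $-B$ generate $(R(z))$. For $\lambda<0$, taking Laplace transforms shows that $(\lambda-B)^{-1}$ leaves $M$ and $N$ invariant and induces $S(\lambda-A)^{-1}S^{-1}$ on $M/N$. By analytic continuation the same holds for $\abs{\arg\lambda}>\max\{\omega(A),\omega(B)\}$. By the theorem of Weis we can choose $\mu<\frac\pi2$ larger than $\omega(A)$ and $\omega_{H^\infty}(B)$. Then~\eqref{eq:dunford} gives $\norm{f(A)}\le\norm S\norm{S^{-1}}\norm{f(B)}$ for all $f\in H_0^\infty(\Sigma_\mu)$, and (i) follows.
\end{proof}

\end{document}
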